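\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage[square,comma,numbers]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\IEEEQED}{\IEEEQEDopen}

\begin{document}

\title{An elementary proof of the DMT classification\\ of division algebra codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short proof of the diversity-multiplexing gain trade-off of lattice codes from division algebras whose center is $\Q$ or an imaginary quadratic field.

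A single argument covers the real, complex and quaternionic cases, for all multiplexing gains and any number of receive antennas. Its main step compares $\det(I+\rho H^\dagger H)$ with a product of independent variables, by removing one row and one column of the channel matrix at a time. Ergodic theory, eigenvalue densities, the Laplace principle and linear programming are all avoided.

The argument determines the error probability up to constant factors.
\end{abstract}

\section{Introduction}

In \cite{LVG}, Luzzi, Vehkalahti and Gorodnik, extending \cite{VLL}, proved lower bounds for the diversity-multiplexing gain trade-off (DMT) of three classes of division algebra codes. They estimate the union bound by integrating over a Lie group and counting ideals, and they need the number of receive antennas to be large compared with the multiplexing gain.

These bounds are now known to be exact without that restriction. For an imaginary quadratic center this is the earlier theorem of Elia \emph{et al.} \cite{EKPKL}, together with the converse of Zheng and Tse \cite{ZT}. For center $\Q$ it was proved by Luzzi and Vehkalahti \cite{LV,VL}, who adapted \cite{EKPKL,ZT}. Theirs is the simplest previous proof that we know of. It bounds the received distances by the mismatched eigenvalue inequality, integrates against the joint eigenvalue density of the relevant Wishart ensemble, truncates the integral in order to apply the Laplace principle, and solves a linear program. The converse rests on the information-theoretic outage bound.

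The proof in this work uses none of those tools. It has three steps.
\begin{enumerate}
\item The error probability is controlled by the lower tail of $\det(I+\rho H^\dagger H)$ (Lemma \ref{code_lemma}).
\item Up to constants, this tail is that of a product $\prod_i(1+\rho\xi_i)$ with independent gamma variables $\xi_i$ (Lemma \ref{channel_lemma}).
\item Conditioning on all but one of the $\xi_i$ reduces the tail of the product to integrals in one variable.
\end{enumerate}
Each step is two-sided. The bounds of \cite{LVG} require only the upper estimates, and the lower estimates show that they are tight.

Several of the ideas have precedents. That codes with non-vanishing determinant fail essentially only in outage is the approximate universality theorem of Tavildar and Viswanath \cite{TV}, and Jald\'en and Elia \cite{JE} studied such codes through the regularized distance used in the first step. In the second step, the rotation is the one that starts the bidiagonalization of a Gaussian matrix \cite{DE}. Ordered triangular decompositions were used in the DMT analysis of complex channels by Slock \cite{Slock} and by Jiang and Varanasi \cite{JV}, and the fact that all column orderings are equally likely was exploited in \cite{OT}. Our contribution is the short induction giving the explicit comparison of Lemma \ref{channel_lemma}, and the self-contained proof that results from it.

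\section{Notation and preliminaries}

We write $f\ll g$ if $f\le Cg$ for all large values of the signal-to-noise ratio $\rho$, and $f\asymp g$ if $f\ll g\ll f$. Constants may depend on the dimensions, the multiplexing gain, the lattice and its shaping region, but on nothing else. The Frobenius norm is $\norm{\cdot}$ and the conjugate transpose is $\dagger$.

\subsection{Real, complex and quaternionic matrices}

Let $\K$ be $\R$, $\C$ or $\Hh$, and let $\beta=\dim_\R\K$. A matrix $A$ over $\K$ acts $\R$-linearly on column vectors, and we denote the real matrix of this action by $A_\R$. Then $(AB)_\R=A_\R B_\R$ and $(A^\dagger)_\R=A_\R^T$. For square $A$ put
$$\Det A=\abs{\det A_\R}^{1/\beta}.$$
By the corresponding facts for real matrices, $\Det$ is multiplicative, $\Det A^\dagger=\Det A$, and $\Det(I+AB)=\Det(I+BA)$ for rectangular $A,B$. If $P\in M_p(\K)$ is Hermitian and positive semidefinite, then $\tr P_\R=\beta\tr P$, and the arithmetic-geometric mean inequality for $P_\R$ gives
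\begin{equation}\label{amgm}
\Det P\le(\tr P/p)^p.
\end{equation}

\subsection{Central division algebras}

Let $\mathcal D$ be a division algebra of degree $n$ over its center $F$, which is $\Q$ or an imaginary quadratic field. Then $\mathcal D\otimes_\Q\R\simeq M_p(\K)$, with the following three possibilities. The last two columns will be explained in Section \ref{model}.
\begin{center}
\begin{tabular}{l|ccc|cc}
 & $\K$ & $\beta$ & $p$ & $q$ & $s$\\ \hline
$F$ imaginary quadratic & $\C$ & $2$ & $n$ & $m$ & $r$\\
$F=\Q$, unramified at $\infty$ & $\R$ & $1$ & $n$ & $2m$ & $2r$\\
$F=\Q$, ramified at $\infty$ & $\Hh$ & $4$ & $n/2$ & $m$ & $r$
\end{tabular}
\end{center}
Let $\psi:\mathcal D\to M_p(\K)$ be the restriction of any such isomorphism. We regard $M_p(\K)$ as a subset of $M_n(\C)$, where in the last case $P+Q\mathbf j$, with $P,Q$ complex, stands for
$$\begin{pmatrix}P&Q\\-\bar Q&\bar P\end{pmatrix}.$$
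The embeddings used in \cite{LVG} are of this form.

If $\Lambda$ is an order of $\mathcal D$, then $L=\psi(\Lambda)$ is a lattice of full rank $k=\beta p^2$ in $M_p(\K)$. Left multiplication by a nonzero $X\in L$ is invertible on $M_p(\K)$ and maps $L$ into itself, so its determinant $(\det X_\R)^p$ is a nonzero integer. Hence
\begin{equation}\label{nvd}
\Det X\ge1\qquad\text{for all } X\in L\setminus\{0\}.
\end{equation}
No other arithmetic property of $L$ will be used.

\subsection{System model}\label{model}

The channel has $n$ transmit antennas, $m$ receive antennas and delay $n$:
$$Y=\sqrt{\rho/n}\,H\bar X+W.$$
All entries of $H,W\in M_{m,n}(\C)$ are independent with law $\mathcal N_\C(0,1)$. For multiplexing gain $r$, the codeword $\bar X$ is uniform in
$$M^{-1}L\cap\mathcal S,\qquad M=\rho^{rn/k},$$
where $\mathcal S$ is a fixed bounded neighborhood of $0$ in $M_p(\K)$. In \cite{LVG}, $\mathcal S$ is cut out by the unit ball of $M_n(\C)$. The receiver knows $H$ and uses maximum likelihood decoding. We write $P_e(H)$ for the error probability given $H$, and $P_e$ for its mean. The diversity gain is $-\lim_{\rho\to\infty}\log P_e/\log\rho$.

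As in \cite{LV}, we rewrite the channel over $\K$. If $\K=\R$, stack the real part of each of $Y,H,W$ on top of its imaginary part. If $\K=\Hh$, split $H=(H_1\ H_2)$ into two blocks of $p$ columns and replace it by $H_1+H_2\mathbf j$, and likewise for $Y$ and $W$. This respects the product with a codeword, because
\begin{multline*}
(H_1+H_2\mathbf j)(P+Q\mathbf j)\\
=(H_1P-H_2\bar Q)+(H_1Q+H_2\bar P)\mathbf j.
\end{multline*}
Putting $X=\bar X/\sqrt n$, we have in all cases
$$Y=\sqrt\rho\,HX+W,\qquad H,W\in M_{q,p}(\K),$$
with $q$ as in the table. The matrices $H$ and $W$ are independent and \emph{standard Gaussian}, meaning that their real coordinates are i.i.d.\ $\mathcal N(0,\frac12)$. Each has $\beta pq=2mn$ such coordinates.

Let $\mathcal C$ be the set of rescaled codewords $X$. Put $s=2rn/(\beta p)$, as in the table, so that $M^{2p}=\rho^s$. There are $\asymp M^k$ points of $L$ in $M\mathcal S$. Together with (\ref{nvd}), this shows that for distinct $X,X'\in\mathcal C$,
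\begin{equation}\label{code}
\norm X\ll1,\quad \Det(X-X')^2\gg\rho^{-s},\quad \abs{\mathcal C}\asymp\rho^{\beta ps/2}.
\end{equation}

\section{Two-sided bounds on the error probability}

For a matrix $H$ over $\K$ define
$$D(H)=\Det(I+\rho H^\dagger H),$$
with $D(H)=1$ if $H$ has no rows or no columns. We first eliminate the code from the problem.

\begin{lemma}\label{code_lemma}
There are constants $C>0$ and $0<\eta\le1$ such that for all large $\rho$,
\begin{align}
P_e&\le\PP\{D(H)\le C(1+\norm W^2)^p\rho^s\},\label{upper}\\
P_e&\ge\tfrac12\,\PP\{D(H)\le\eta\rho^s\}.\label{lower}
\end{align}
\end{lemma}

\begin{IEEEproof}
Suppose that $X$ is sent and $X'\ne X$ is decoded, and put $\Delta=X-X'$. Then $\norm{\sqrt\rho H\Delta+W}\le\norm W$, so $\rho\norm{H\Delta}^2\le4\norm W^2$. Applying (\ref{amgm}) to $\Delta^\dagger(I+\rho H^\dagger H)\Delta$ gives
\begin{align*}
D(H)(\Det\Delta)^2&\le\big(\norm\Delta^2+\rho\norm{H\Delta}^2\big)^p\\
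&\ll(1+\norm W^2)^p.
\end{align*}
Since $(\Det\Delta)^2\gg\rho^{-s}$, this proves (\ref{upper}).

For (\ref{lower}), fix $H$ and put $G=\sqrt\rho H_\R$ and $S=I+GG^T$, so that $\det S=D(H)^\beta$. Write each of the $p$ columns of $X$ and $Y$ in real coordinates. The matrix $S^{-1/2}(G\ \ I)$ has orthonormal rows, so it does not increase norms. Applying it to $X$ stacked on top of $Y-GX$, we get
$$\norm{S^{-1/2}Y}^2\le\norm X^2+\norm{Y-GX}^2.$$
By (\ref{code}), the probability of correct decoding therefore satisfies
\begin{align*}
1-P_e(H)&=\frac{\pi^{-mn}}{\abs{\mathcal C}}\int\max_{X\in\mathcal C}e^{-\norm{Y-GX}^2}\,dY\\
&\ll\frac{\pi^{-mn}}{\abs{\mathcal C}}\int e^{-\norm{S^{-1/2}Y}^2}\,dY\\
&=\frac{(\det S)^{p/2}}{\abs{\mathcal C}}\ll\left(\frac{D(H)}{\rho^s}\right)^{\beta p/2}.
\end{align*}
For a small enough constant $\eta$, it follows that $P_e(H)\ge\frac12$ whenever $D(H)\le\eta\rho^s$.
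\end{IEEEproof}

Next we eliminate the matrix. Let $\ell=\min(p,q)$ and
$$\nu_i=\tfrac\beta2(p+q+1-2i),\qquad i=1,\dots,\ell,$$
so that $\nu_1>\dots>\nu_\ell>0$. Let $\xi_1,\dots,\xi_\ell$ be independent, where $\xi_i$ has the gamma density $x^{\nu_i-1}e^{-x}/\Gamma(\nu_i)$ on $x>0$. This is the law of a sum of $2\nu_i$ squares of independent $\mathcal N(0,\frac12)$ variables. Put
$$Z=\prod_{i=1}^\ell(1+\rho\xi_i).$$

\begin{lemma}\label{channel_lemma}
If $H\in M_{q,p}(\K)$ is standard Gaussian, then for all $\rho,x>0$,
$$\PP\{Z\le x\}\le\PP\{D(H)\le x\}\le p!\,\PP\{Z\le p!\,x\}.$$
\end{lemma}

\begin{IEEEproof}
We use induction on $\ell$. If $\ell=0$, then $D(H)=Z=1$. Otherwise let $a$ be the length of the first column of $H$. Gram--Schmidt provides a unitary matrix $U$ over $\K$, depending only on that column, such that
$$UH=\begin{pmatrix}a&b\\0&H'\end{pmatrix},\qquad H'\in M_{q-1,p-1}(\K).$$
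As $U_\R$ is orthogonal, the last $p-1$ columns of $UH$ are standard Gaussian conditionally on the first column of $H$. Thus $a,b,H'$ are independent, and $b,H'$ are standard Gaussian. In particular
$$\xi=a^2+\norm b^2$$
is independent of $H'$. It is a sum of $\beta q+\beta(p-1)=2\nu_1$ Gaussian squares, so it has the law of $\xi_1$.

With $u=(a\ \ b)$ and $B=I+\rho H'^\dagger H'$ we have
$$I+\rho H^\dagger H=\diag(1,B)+\rho u^\dagger u.$$
Factoring out $\diag(1,B)$ and exchanging the order of the product in the remaining determinant gives
\begin{equation}\label{recursion}
D(H)=(1+\rho a^2+\rho\,bB^{-1}b^\dagger)\,D(H').
\end{equation}
The scalar $bB^{-1}b^\dagger$ is real, and it lies in $[0,\norm b^2]$ because $B\succeq I$. Hence $D(H)\le(1+\rho\xi)D(H')$, and
\begin{equation}\label{step_lower}
\PP\{D(H)\le x\}\ge\PP\{(1+\rho\xi)D(H')\le x\}.
\end{equation}

Let $\mathcal E$ be the event that the first column of $H$ is the longest. On $\mathcal E$ every entry of $b$ has absolute value at most $a$. So $\xi\le pa^2$, and (\ref{recursion}) gives $(1+\rho\xi)D(H')\le pD(H)$. Permuting the columns of $H$ changes neither its law nor $D(H)$, and ties have probability zero. Therefore
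\begin{align}
\PP\{D(H)\le x\}&=p\,\PP\big(\{D(H)\le x\}\cap\mathcal E\big)\notag\\
&\le p\,\PP\{(1+\rho\xi)D(H')\le px\}.\label{step_upper}
\end{align}
The event $\mathcal E$ has been dropped in the last line, so $\xi$ and $H'$ keep their original, independent laws.

The parameters attached to the size $(q-1)\times(p-1)$ are $\nu_2,\dots,\nu_\ell$. Conditioning on $\xi$ in (\ref{step_lower}) and (\ref{step_upper}) and applying the induction hypothesis to $H'$ proves both inequalities.
\end{IEEEproof}

\section{The DMT of division algebra codes}

We can now prove Propositions IV.1--IV.3 of \cite{LVG} as equalities, with no condition on $m$. Each curve below is understood to be zero to the right of its last point.

\begin{prop}{\emph{Imaginary quadratic center.}}\label{propC}
Let $d^*$ interpolate linearly the values $(n-r)(m-r)$ at $r=0,1,\dots,\min(m,n)$. For every $r>0$ we have $P_e\asymp\rho^{-d^*(r)}$, so the DMT is $d^*$.
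\end{prop}

\begin{prop}{\emph{Center $\Q$, unramified at infinity.}}\label{propR}
Let $d_1$ interpolate linearly the values $(n-2r)(m-r)$ at $r=0,\frac12,1,\dots,\min(m,\frac n2)$. For every $r>0$ we have $P_e\asymp\rho^{-d_1(r)}$, so the DMT is $d_1$.
\end{prop}

\begin{prop}{\emph{Center $\Q$, ramified at infinity.}}\label{propH}
Let $d_2$ interpolate linearly the values $(n-2r)(m-r)$ at $r=0,1,\dots,\min(m,\frac n2)$. For every $r>0$ we have $P_e\asymp\rho^{-d_2(r)}$, so the DMT is $d_2$.
\end{prop}

\begin{remark}
As in \cite{EKPKL,LV}, the proof applies to every full lattice in $M_p(\K)$ that satisfies (\ref{nvd}). The endpoint $r=0$ is treated in Remark \ref{endpoint}, and the Appendix transfers the results to the left regular representation.
\end{remark}

\begin{IEEEproof}[Proof of Propositions \ref{propC}, \ref{propR}, \ref{propH}]
Suppose first that $0<s\le\ell$, and put
\begin{equation}\label{exponent}
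j=\lceil s\rceil,\qquad t=\nu_j,\qquad d=(j-s)\nu_j+\sum_{i>j}\nu_i.
\end{equation}
We will show that $P_e\asymp\rho^{-d}$.

\paragraph{Upper bound}
For all $z>0$ we have $\PP\{\xi_j\le z\}\le z^t/\Gamma(t+1)$. The event $Z\le y\rho^s$ implies
$$\xi_j\le y\rho^{s-1}\prod_{i\ne j}(1+\rho\xi_i)^{-1}.$$
Conditioning on the $\xi_i$ with $i\ne j$, we obtain, uniformly in $y>0$,
$$\PP\{Z\le y\rho^s\}\ll y^t\rho^{(s-1)t}\prod_{i\ne j}\E(1+\rho\xi_i)^{-t}.$$
If $i<j$, then $\nu_i>t$, and so
$$\E(1+\rho\xi_i)^{-t}\le\rho^{-t}\,\E\,\xi_i^{-t}\ll\rho^{-t}.$$
If $i>j$, then $\nu_i<t$, and the substitution $v=\rho\xi_i$ gives
$$\E(1+\rho\xi_i)^{-t}\le\frac{\rho^{-\nu_i}}{\Gamma(\nu_i)}\int_0^\infty\frac{v^{\nu_i-1}\,dv}{(1+v)^t}\ll\rho^{-\nu_i}.$$
Multiplying these bounds, we find $\PP\{Z\le y\rho^s\}\ll y^t\rho^{-d}$. Now condition on $W$ in (\ref{upper}), apply Lemma \ref{channel_lemma}, and take $y=p!\,C(1+\norm W^2)^p$. Since Gaussian moments are finite,
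$$P_e\ll\rho^{-d}\,\E(1+\norm W^2)^{pt}\ll\rho^{-d}.$$

\paragraph{Lower bound}
Let $\varepsilon=2^{-\ell}\eta$ and consider the event
$$\xi_i\le1\ \ (i<j),\quad \xi_j\le\varepsilon\rho^{s-j},\quad \xi_i\le\rho^{-1}\ \ (i>j).$$
Its probability is $\gg\rho^{-d}$, because $\PP\{\xi_i\le z\}\gg z^{\nu_i}$ for $0<z\le1$. As $s-j+1>0$, for large $\rho$ this event implies
$$Z\le(2\rho)^{j-1}\cdot2\varepsilon\rho^{s-j+1}\cdot2^{\ell-j}=\eta\rho^s.$$
So $P_e\gg\rho^{-d}$ by (\ref{lower}) and Lemma \ref{channel_lemma}.

If $s>\ell$, the estimate just made for $s=\ell$ gives $P_e\ge\frac12\PP\{Z\le\eta\rho^\ell\}\gg1$. Thus $P_e\asymp1$ in that range.

\paragraph{The three curves}
We have
$$\nu_i=\tfrac\beta2\big[(p-i+1)(q-i+1)-(p-i)(q-i)\big].$$
The sum in (\ref{exponent}) therefore telescopes, and $d$ is the linear interpolation of $\frac\beta2(p-s)(q-s)$ at $s=0,1,\dots,\ell$. By the table, these values are
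\begin{align*}
\K=\C:&\quad (n-r)(m-r), && s=r,\\
\K=\R:&\quad \tfrac12(n-2r)(2m-2r), && s=2r,\\
\K=\Hh:&\quad 2(\tfrac n2-r)(m-r), && s=r.
\end{align*}
This gives $d^*$, $d_1$ and $d_2$ respectively.
\end{IEEEproof}

\begin{remark}\label{endpoint}
For $r=0$ the code does not depend on $\rho$. The upper bound above holds verbatim with $j=1$ and gives $P_e\ll\rho^{-mn}$. This is tight unless the code consists of a single word. Indeed, the event $\norm H^2\le1/\rho$ has probability $\asymp\rho^{-mn}$. On this event the points $\sqrt\rho HX$ lie at bounded distance from one another, so $P_e(H)\gg1$.
\end{remark}

\appendix[The left regular representation]

When $F$ is imaginary quadratic, the left regular representation $\psi_{reg}:\mathcal D\to M_n(\C)$ is one of the embeddings $\psi$. When $F=\Q$, the Skolem--Noether theorem gives $\psi_{reg}=A\psi A^{-1}$ for some invertible $A\in M_n(\C)$. It is stated without proof in \cite{LVG} that this conjugation preserves the DMT, and the DMT of $\psi_{reg}(\Lambda)$ is the subject of a conjecture in \cite{VL}. We check that conjugating any finite code by $A$ changes $P_e$ by at most a factor depending only on $A$ and $m$.

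If $A\bar XA^{-1}$ is sent, knowing $(H,Y)$ is equivalent to knowing $(HA,YA)$, and
$$YA=\sqrt{\rho/n}\,(HA)\bar X+WA.$$
This is the channel for the original code, with $(H,W)$ replaced by $(HA,WA)$. Let $f$ be the density of this pair, and let $f_\sigma$ be the density of $(\sigma H,\sigma W)$ for $\sigma>0$. If $\sigma_-$ and $\sigma_+$ are the smallest and largest singular values of $A$, comparing the Gaussian exponents gives
$$c_-f_{\sigma_-}\le f\le c_+f_{\sigma_+}$$
with positive constants $c_\pm$ depending only on $A$ and $m$.

The error probability of a fixed decoder is the integral of a nonnegative function against the density, so it obeys the same inequalities. So does its minimum over all decoders, which is the maximum likelihood error probability. Under $f_\sigma$ this minimum does not depend on $\sigma$, since the receiver can divide its data by $\sigma$. This proves the claim.

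Finally, the spherically shaped code in $\psi_{reg}(\Lambda)$ is the conjugate by $A$ of $M^{-1}L\cap\mathcal S$, where
$$\mathcal S=\{X\in M_p(\K):\norm{AXA^{-1}}\le1\}.$$
Hence Propositions \ref{propR} and \ref{propH} hold for that code as well.

\begin{thebibliography}{12}

\bibitem{DE} I. Dumitriu and A. Edelman, ``Matrix models for beta ensembles'', \emph{J. Math. Phys.}, vol. 43, pp. 5830--5847, 2002.

\bibitem{EKPKL} P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar, and H.-F. Lu, ``Explicit space-time codes achieving the diversity-multiplexing gain tradeoff'', \emph{IEEE Trans. Inf. Theory}, vol. 52, pp. 3869--3884, 2006.

\bibitem{JE} J. Jald\'en and P. Elia, ``LR-aided MMSE lattice decoding is DMT optimal for all approximately universal codes'', arXiv:0901.4267, 2009.

\bibitem{JV} Y. Jiang and M. K. Varanasi, ``Spatial multiplexing architectures with jointly designed rate-tailoring and ordered BLAST decoding, Part I: Diversity-multiplexing tradeoff analysis'', \emph{IEEE Trans. Wireless Commun.}, vol. 7, 2008.

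\bibitem{LV} L. Luzzi and R. Vehkalahti, ``The DMT classification of real and quaternionic lattice codes'', \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018, arXiv:1801.02913.

\bibitem{LVG} L. Luzzi, R. Vehkalahti, and A. Gorodnik, ``Towards a complete DMT classification of division algebra codes'', arXiv:1509.08254, 2015.

\bibitem{OT} S. Ozyurt and M. Torlak, ``Exact joint distribution analysis of zero-forcing V-BLAST gains with greedy ordering'', arXiv:1309.5836, 2013.

\bibitem{Slock} D. Slock, ``On the diversity-multiplexing tradeoff for frequency-selective MIMO channels'', \emph{Proc. 28th Symp. on Information Theory in the Benelux}, 2007.

\bibitem{TV} S. Tavildar and P. Viswanath, ``Approximately universal codes over slow fading channels'', \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006, arXiv:cs/0512017.

\bibitem{VLL} R. Vehkalahti, H.-F. Lu, and L. Luzzi, ``Inverse determinant sums and connections between fading channel information theory and algebra'', \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 6060--6082, 2013.

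\bibitem{VL} R. Vehkalahti and L. Luzzi, ``The DMT of real and quaternionic lattice codes and DMT classification of division algebra codes'', arXiv:2102.09910, 2021.

\bibitem{ZT} L. Zheng and D. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels'', \emph{IEEE Trans. Inf. Theory}, vol. 49, pp. 1073--1096, 2003.

\end{thebibliography}

\end{document}
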